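\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}

\title[Degree zero orthosymplectic DT invariants]{Degree zero orthosymplectic Donaldson--Thomas invariants of Calabi--Yau orientifolds}
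\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orthosymplectic Donaldson--Thomas invariants count sheaves that carry a nondegenerate symmetric or alternating form. We determine all of these invariants for zero-dimensional sheaves on an arbitrary Calabi--Yau threefold with an involution reversing the volume form. Their generating function, which takes the place of the MacMahon formula, is an eta quotient with one factor for each component of the fixed locus.

{\bf Subject:} 14N35
\end{abstract}

\maketitle

\section{Introduction}

Donaldson--Thomas (DT) invariants \cite{Tho00} count coherent sheaves on a Calabi--Yau threefold $X$. Behrend \cite{Beh09} expressed them as weighted Euler characteristics, and Joyce and Song \cite{JS12} used this expression to allow strictly semistable sheaves. The basic computation of the theory is the one in degree zero, where the sheaves have finite support. It was conjectured in \cite{MNOP06}, and proved in \cite{BF08,LP09,Li06}, that the invariants of the Hilbert schemes of points are the coefficients of a power of the MacMahon function. Equivalently, the Joyce--Song invariant of sheaves of length $n$ is $-\chi(X)\sum_{d\mid n}d^{-2}$. A motivic refinement was found in \cite{BBS13}.

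There is a parallel theory for orthogonal and symplectic structure groups, motivated by orientifolds in string theory. It was studied for quivers by Young \cite{You15}. A general definition was given by Bu \cite{Bu25}, within the intrinsic DT theory of \cite{BHIK25,BIK25}, together with an algorithm for quivers with zero potential. As far as we know, the counterpart of the degree zero formula has remained open for every compact Calabi--Yau threefold.

For one local model, commuting triples in an orthogonal or symplectic Lie algebra, there are predictions from physics. Kac and Smilga \cite{KS00} and Hanany, Kol and Rajaraman \cite{HKR99} counted the bound states of the corresponding quantum mechanics by partitions into distinct odd or distinct even parts. Staudacher \cite{Sta00} and Pestun \cite{Pes02} studied the associated matrix integrals, which are rational numbers.

Let $\sigma$ be an involution of $X$ which reverses the volume form. Its fixed locus $X^\sigma$ consists of surfaces and isolated points, and each component is of orthogonal or of symplectic type (Definition~\ref{def:orientifold}). Let $a_+$ be the total Euler characteristic of the orthogonal surfaces. Let $b_+$ and $b_-$ be the numbers of orthogonal and symplectic isolated points. We prove that the generating function of the degree zero invariants is
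\begin{equation}\label{eq:intro}
\prod_{k\ge1}\frac{(1+t^{k})^{a_+}\,(1+t^{2k-1})^{b_+}\,(1+t^{2k})^{b_-}}{(1-t^{2k})^{\chi(X^\sigma)/4}} .
\end{equation}
More precisely, Theorem~\ref{thm:main} gives the invariant of every connected component of the moduli stack. It follows that these numbers are deformation invariant for projective $X$. It also follows that their generating function, unlike the MacMahon function, is modular (Corollary~\ref{cor:eta}).

The proof follows the plan of \cite{BF08,BBS13}. We stratify by support, and we compute on $\C^3$ by reducing a trace potential to a count of commuting pairs of matrices. Here the computation is made on the moduli stack rather than on a Hilbert scheme. The fourth root in \eqref{eq:intro} is what remains after the poles of two stack counts cancel.

On $\C^3$ we also obtain the weight polynomials of the motivic invariants (Theorem~\ref{thm:local}). For general $X$ our result is numerical. A motivic version would depend on a choice of orientation, and we do not treat it.

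\subsection{Outline of the paper}
Section~\ref{sec:background} recalls the definition of the invariants and two facts about vanishing cycles. Section~\ref{sec:crit} describes the moduli stack locally as a critical locus. In Section~\ref{sec:pairs} we count commuting pairs over finite fields, and in Section~\ref{sec:local} we deduce the invariants of $\C^3$. The formula for general $X$ is proved in Section~\ref{sec:global}.

\subsection{Notations}
Outside Section~\ref{sec:pairs} we work over $\C$. Stacks are of finite type with affine stabilizers. For a variety $Y$, we write $P(Y)\in\mathbb{Z}[q^{1/2}]$ for the Hodge--Deligne polynomial $E(Y;u,v)$ at $u=v=q^{1/2}$. Thus $P(\mathbb{A}^1)=q$, and $P(Y)$ takes the value $\chi(Y)$ at $q^{1/2}=1$. We abbreviate this specialization to ``$q=1$''.

\section{Background}\label{sec:background}

\subsection{Self-dual sheaves}

\begin{definition}\label{def:orientifold}
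A Calabi--Yau orientifold consists of a smooth connected quasi-projective threefold $X$ with a nowhere vanishing $3$-form $\Omega$, an involution $\sigma$ with $\sigma^*\Omega=-\Omega$, and a line bundle $L$ with an involution covering $\sigma$.
\end{definition}

Let $S$ be a connected component of $X^\sigma$. Along $S$ the differential of $\sigma$ has determinant $-1$. Its eigenvalues are therefore $(s,s,-1)$, where $s=1$ if $S$ is a surface and $s=-1$ if $S$ is a point. The involution acts on $L|_S$ by a sign $\kappa$. We call $(s,\kappa)$ the \emph{type} of $S$, and we say that $S$ is \emph{orthogonal} if $\kappa=1$ and \emph{symplectic} if $\kappa=-1$.

For a zero-dimensional sheaf $E$ put $E^\vee=\mathcal{E}xt^3(\sigma^*E\otimes L,\omega_X)$. A morphism $E\to E^\vee$ is the same as a linear functional on $H^0(E\otimes\sigma^*E\otimes L)$. This space has an involution, given by pulling back along $\sigma$ and exchanging the first two factors. A \emph{self-dual sheaf} is a sheaf $E$ with an isomorphism $E\to E^\vee$ whose functional is invariant. A subsheaf $F\subset E$ is \emph{isotropic} if the composite $F\to E\to E^\vee\to F^\vee$ vanishes.

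Suppose that $X$ is affine and that $L$ has a generator on which the involution acts by $\kappa$. Then a self-dual sheaf is a finite-dimensional $\mathcal{O}(X)$-module with a nondegenerate bilinear form $B$ such that
\begin{equation}\label{eq:form}
B(v,w)=\kappa B(w,v),\qquad B(fv,w)=B(v,\sigma^*(f)w).
\end{equation}

Let $\M_n=\M_n(X)$ be the stack of self-dual sheaves of length $n$. For $E\in\M_n$, let $\rho_S(E)\in\mathbb{Z}/2$ be the parity of the length of the part of $E$ supported on $S$. The support cycle of $E$ is $\sigma$-invariant, so points can leave $S$ only in pairs, and $\rho_S$ is locally constant. We write $\M_{n,\rho}$ for the open and closed substack with given $\rho=(\rho_S)_S$.

\subsection{Orthosymplectic DT invariants}

For a stack $\mathfrak{X}$, put
\[
\mathbb{M}(\mathfrak{X})=K_0(\mathrm{Var}/\mathfrak{X})\otimes_{\mathbb{Z}[\LL]}\mathbb{Q}\big[\LL^{\pm1},(\LL^k-1)^{-1}:k\ge1\big].
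\]
Every stack over $\mathfrak{X}$ has a class in $\mathbb{M}(\mathfrak{X})$, with $[Y/\GL_n]=[Y]/[\GL_n]$. A morphism which is an equivalence on the groupoids of $\C$-points identifies these classes.

An element is \emph{regular} if it can be written as $\mu=\sum_i c_i(\LL)[Y_i\to\mathfrak{X}]$, where the $Y_i$ are varieties and the $c_i$ have no pole at $\LL=1$. For such $\mu$ and a constructible function $\nu$ on $\mathfrak{X}$, put
\[
\chi(\mu,\nu)=\sum_i c_i(1)\int_{Y_i}\nu\,d\chi .
\]
This does not depend on the expression for $\mu$, as one sees by applying $P$ over each level set of $\nu$.

We take for $\nu$ the Behrend function \cite{Beh09}, extended to stacks in \cite[\S4.1]{JS12}. It is multiplicative on products, and pullback along a smooth morphism of relative dimension $r$ multiplies it by $(-1)^r$. On the critical locus of a function $f$ on a smooth variety $U$ it is
\begin{equation}\label{eq:behrend}
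\nu(u)=(-1)^{\dim U}\big(1-\chi(MF_{f,u})\big),
\end{equation}
where $MF_{f,u}$ is the Milnor fibre.

Let $\mathbf{a}=(a_1,\dots,a_k)$ be a sequence of $k\ge0$ positive integers. Let $\Fl_{n,\mathbf{a}}$ be the stack of sheaves $E\in\M_n$ with a flag of isotropic subsheaves $0=F_0\subset F_1\subset\dots\subset F_k$ such that $F_i/F_{i-1}$ has length $a_i$. For the trivial stability condition, the \emph{epsilon motive} of \cite{Bu25} is the finite sum
\begin{equation}\label{eq:epsilon}
\epsilon_n=\sum_{k\ge0}\ \sum_{\mathbf{a}=(a_1,\dots,a_k)}\binom{-1/2}{k}\,[\Fl_{n,\mathbf{a}}\to\M_n]\ \in\ \mathbb{M}(\M_n).
\end{equation}

\begin{theorem}[No-pole theorem, \cite{Bu25,BIK25}]\label{thm:nopole}
The motive $\epsilon_n$ is regular.
\end{theorem}

\begin{definition}[\cite{Bu25}]
The degree zero orthosymplectic DT invariants of $X$ are the rational numbers
\[
\DT_{n,\rho}(X)=\chi\big(\epsilon_n|_{\M_{n,\rho}},\nu\big),\qquad \DT_n(X)=\sum_\rho \DT_{n,\rho}(X).
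\]
\end{definition}

Only the classical stack $\M_n$ enters this definition.

\subsection{Motivic vanishing cycles}

Let $f$ be a regular function on a smooth variety $U$. Let $\phi_f$ be the class of $f^{-1}(0)$ minus the motivic nearby cycle of \cite{DL01}, which is taken to be zero if $f=0$. We forget the monodromy and regard $\phi_f$ as a motive over $U$. It is supported on $\Crit(f)\cap f^{-1}(0)$ and commutes with smooth pullback. Its fibre at $u\in f^{-1}(0)$ has Euler characteristic $1-\chi(MF_{f,u})$. For a morphism $Y\to U$, let $P(Y,\phi_f)$ be the result of applying $P$ to the pullback of $\phi_f$ to $Y$.

We need two theorems. Each is known both for motives and for mixed Hodge modules, and we state only its consequence for $P$.

\begin{theorem}[Dimensional reduction, {\cite[Theorem A.1]{Dav17}}, \cite{NP19}]\label{thm:dimred}
Let $U$ be a vector bundle of rank $r$ over a smooth variety $T$, and let $f$ be linear on its fibres. Let $T_0\subset T$ be the set of points over which $f$ vanishes identically. Then $P(U,\phi_f)=q^{r}P(T_0)$.
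\end{theorem}

\begin{theorem}[Integral identity, \cite{Bu24,Des22}]\label{thm:integral}
Let $\C^*$ act on a smooth affine variety $U$, and let $f$ be invariant. Let $U^0$ be the fixed locus, and let $U^+$ be the set of points $u$ for which $\lim_{z\to0}z\cdot u$ exists. Suppose that the positive weight part of $T_uU$ has dimension $r$ for every $u\in U^0$. Then
\[
P(U^+,\phi_f)=q^{r}\,P\big(U^0,\phi_{f|U^0}\big).
\]
\end{theorem}

The original form of Theorem~\ref{thm:integral} was conjectured by Kontsevich and Soibelman \cite{KS08} and proved by L\^e \cite{Le15}.

\section{Critical locus structure on $\M_n$}\label{sec:crit}

We first check that the $\DT_{n,\rho}$ are the invariants of the connected components of $\M_n$, which is how the invariants are indexed in \cite{Bu25}.

\begin{lemma}
Each nonempty $\M_{n,\rho}$ is connected.
\end{lemma}

\begin{proof}
If $F\subset E$ is isotropic, then $E$ specializes to the associated graded $(F\oplus F^\vee)\oplus F^\perp/F$.

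Suppose that $E$ has no nonzero isotropic subsheaf. Then it is supported on $X^\sigma$. For $p\in X^\sigma$ we have $\mathfrak{m}_pE_p=0$, since otherwise the last nonzero $\mathfrak{m}_p^jE_p$ would be isotropic by \eqref{eq:form}. A form of rank at least two has an isotropic vector, so $E_p$ has length at most one.

Hence every $E$ is connected to an orthogonal sum of hyperbolic planes $\mathcal{O}_p\oplus\mathcal{O}_p^\vee$ and self-dual sheaves of length one. The hyperbolic planes form a connected family. Two sheaves of length one on the same $S$ can be moved to the same point, where their sum is a hyperbolic plane. So the connected component of $E$ is determined by $n$ and $\rho$.
\end{proof}

The \emph{local model} of type $(s,\kappa)$ is $\C^3$ with
\[
\sigma(x_1,x_2,x_3)=(sx_1,sx_2,-x_3)
\]
and with $L$ trivial of sign $\kappa$. We denote it by $\C^3_{s,\kappa}$.

Let $B$ be a nondegenerate form on $\C^n$ with $B(v,w)=\kappa B(w,v)$, and write $A^*$ for the adjoint of a matrix $A$. Put
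\[
\g=\{A: A^*=-A\},\qquad \fa=\{A:A^*=sA\},\qquad \alpha_n=\dim\fa .
\]
Let $U_n$ be the variety of tuples $(B,A_1,A_2,A_3)$ with $A_1,A_2\in\fa$ and $A_3\in\g$. It is a vector bundle over the variety of forms $B$, which is affine and is a single $\GL_n$-orbit of dimension $n^2-\dim\g$. So $U_n$ is smooth and affine, of dimension $n^2+2\alpha_n$. (It is empty if $\kappa=-1$ and $n$ is odd, and we ignore this case.) Define
\[
W=\tr\big(A_1[A_2,A_3]\big):U_n\to\C .
\]

\begin{proposition}\label{prop:crit}
We have $\M_n(\C^3_{s,\kappa})=[\Crit(W)/\GL_n]$. The Behrend function of this stack at $u\in\Crit(W)$ is $1-\chi(MF_{W,u})$.
\end{proposition}

\begin{proof}
By \eqref{eq:form}, the stack is the quotient of the subscheme of $U_n$ on which the $A_i$ commute. Since $W$ is invariant and $\GL_n$ is transitive on forms, $\Crit(W)$ can be computed with $B$ fixed. The trace pairing is nondegenerate on $\fa$ and on $\g$. Moreover $[A_2,A_3]$ and $[A_3,A_1]$ lie in $\fa$, and $[A_1,A_2]$ lies in $\g$. So the derivatives of $W$ with respect to $A_1,A_2,A_3$ are exactly these three commutators.

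The second assertion follows from \eqref{eq:behrend}, because $\dim U_n-\dim\GL_n$ is even.
\end{proof}

Note that $W$ vanishes on $\Crit(W)$. For a general orientifold $X$ and a cycle $\gamma\in\Sym^nX$, let $\M_\gamma\subset\M_n(X)$ be the reduced closed substack of sheaves with support cycle $\gamma$. On $\M_\gamma$, the symbol $\nu$ always means the restriction of the Behrend function of $\M_n(X)$.

\begin{lemma}\label{lem:etale}
Let $p\in X^\sigma$ have type $(s,\kappa)$. There is an equivalence $\M_{n[p]}(X)\simeq\M_{n[0]}(\C^3_{s,\kappa})$ which preserves isotropic flags and the function $\nu$.
\end{lemma}

\begin{proof}
Choose local parameters at $p$ and a local generator of $L$ which are eigenvectors for the involution. After shrinking, we obtain an invariant affine neighbourhood $X'$ of $p$ and an equivariant \'etale map $g:X'\to\C^3_{s,\kappa}$ with $g^{-1}(0)=\{p\}$. Pushforward gives a representable morphism $g_*:\M_n(X')\to\M_n(\C^3_{s,\kappa})$.

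The map $g$ identifies the formal neighbourhoods of $p$ and $0$. So $g_*$ identifies the self-dual sheaves supported at these points, their subsheaves, and their deformations over Artinian rings. In particular $g_*$ is \'etale along $\M_{n[p]}$, and it preserves $\nu$ there.
\end{proof}

\section{Commuting pairs over finite fields}\label{sec:pairs}

Fix $(s,\kappa)$. Let $C_n$ be the variety of pairs of commuting $n\times n$ matrices. Let $D_n$ be the variety of triples $(B,A_2,A_3)$ with $A_2\in\fa$, $A_3\in\g$ and $[A_2,A_3]=0$. Put
\[
\mathsf{C}(t)=\sum_{n\ge0}\frac{P(C_n)}{P(\GL_n)}t^n,\qquad \mathsf{D}(t)=\sum_{n\ge0}\frac{P(D_n)}{P(\GL_n)}t^n .
\]
We use Euler's series
\begin{equation}\label{eq:euler}
e(u;x)=\sum_{m\ge0}\frac{u^m}{(1-x)\cdots(1-x^m)}=\exp\sum_{r\ge1}\frac{u^r}{r(1-x^r)} ,
\end{equation}
which equals $\prod_{j\ge0}(1-x^ju)^{-1}$ when $|x|<1$. The formula of Feit and Fine \cite{FF60}, see also \cite{BBS13}, reads
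\begin{equation}\label{eq:FF}
\mathsf{C}(t)=\prod_{k\ge1}e(qt^k;q^{-1}).
\end{equation}
Define
\begin{equation}\label{eq:theta}
\Theta_{s,\kappa}(t;q)=
\begin{cases}
\prod_{k\ \mathrm{odd}}(1-qt^k)^{-1} & (s,\kappa)=(1,1),\\
1 & (s,\kappa)=(1,-1),\\
\prod_{k\ \mathrm{odd}}(1+t^k) & (s,\kappa)=(-1,1),\\
\prod_{k\ \mathrm{even}}(1+t^k) & (s,\kappa)=(-1,-1),
\end{cases}
\end{equation}
where $k$ runs over positive integers.

\begin{proposition}\label{prop:pairs}
We have $\mathsf{D}(t)=\Theta_{s,\kappa}(t;q)\prod_{k\ge1}e(qt^{2k};q^{-2})$.
\end{proposition}

For $(s,\kappa)=(-1,-1)$ this is a count of commuting pairs in symplectic Lie algebras, which were enumerated by Fulman and Guralnick \cite{FG18}. We treat the four cases together, by the same method of summing over conjugacy classes.

For a finite ring $R$ with an anti-involution, put $R^-=\{a:a^*=-a\}$ and $\mathrm{U}(R)=\{a:a^*a=1\}$.

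\begin{lemma}\label{lem:radical}
If $2$ is invertible in $R$, the ratio $|R^-|/|\mathrm{U}(R)|$ is unchanged when $R$ is replaced by its quotient by the radical.
\end{lemma}

\begin{proof}
By induction it suffices to divide by a $*$-stable ideal $J$ with $J^2=0$. The map $R^-\to(R/J)^-$ is onto, with kernel $J\cap R^-$. If $a$ lifts an element of $\mathrm{U}(R/J)$, then $a^*a=1+h$ with $h=h^*\in J$, and $a(1-h/2)\in\mathrm{U}(R)$. So $\mathrm{U}(R)\to\mathrm{U}(R/J)$ is onto as well. Its kernel is $1+(J\cap R^-)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
The variety $D_n$ is defined over $\mathbb{Z}[1/2]$. We prove the formula with $P$ replaced by the number of points over $\F_q$, for every odd prime power $q$. Then $|D_n(\F_q)|$ is a rational function of $q$ with infinitely many integer values at integers, hence a polynomial. By Katz's theorem \cite[Appendix]{HR08}, this polynomial is $P(D_n)$.

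Regard $A_2$ as a structure of $\F_q[y]$-module on $V=\F_q^n$. Let $R=\End_{\F_q[y]}(V)$, with the adjoint involution. The possible $A_3$ form the set $R^-$, and the automorphism group of $(V,B,A_2)$ is $\mathrm{U}(R)$. So the series to be computed is
\begin{equation}\label{eq:groupoid}
\sum_{(V,B,A_2)/\simeq}\frac{|R^-|}{|\mathrm{U}(R)|}\,t^{\dim V}.
\end{equation}

We recall the classification of the triples $(V,B,A_2)$; see \cite[Chapter IV]{SS70} and \cite{QSS79}. For a closed point $\xi$ of $\mathbb{A}^1_{\F_q}$ and $k\ge1$, let $M_{\xi,k}$ be the multiplicity space of $\F_q[y]/\mathfrak{m}_\xi^k$ in $V$. It is a vector space over the residue field $K_\xi$. Let $\iota$ be the involution $y\mapsto sy$. An isomorphism class of triples is given by independent choices of the following data, up to isomorphism, for each $k$ and each $\iota$-orbit of points $\xi$.
\begin{enumerate}
\item If $\iota\xi\ne\xi$: the vector space $M_{\xi,k}$. Its dual is $M_{\iota\xi,k}$.
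\item If $\iota\xi=\xi$ and $\iota$ acts nontrivially on $K_\xi$: a nondegenerate hermitian space $M_{\xi,k}$.
\item If $\iota\xi=\xi$ and $\iota$ acts trivially on $K_\xi$: a space $M_{\xi,k}$ with a nondegenerate bilinear form, which is symmetric if $\kappa s^{k-1}=1$ and alternating otherwise.
\end{enumerate}
The quotient of $R$ by its radical is $\prod\End_{K_\xi}(M_{\xi,k})$, with the involution defined by these data. By Lemma~\ref{lem:radical}, the sum \eqref{eq:groupoid} is therefore a product over $k$ and over the $\iota$-orbits.

Each factor has the form $\sum_M u^{\dim M}|\mathrm{Lie}\,G_M|/|G_M|$, where $G_M$ is a classical group over a finite field $\F_Q$. From the orders of these groups we find that the factor is
\begin{equation}\label{eq:classical}
\begin{array}{llll}
e(u;Q^{-1}) & \text{(general linear)},\quad & e(u;-Q^{-1}) & \text{(unitary)},\\[2pt]
e(u^2;Q^{-2}) & \text{(symplectic)}, & (1+u)\,e(u^2;Q^{-2}) & \text{(orthogonal)}.
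\end{array}
\end{equation}
In the orthogonal case there are two forms in each positive dimension. In dimension $2m+1$ both groups have order $2Q^{m^2}\prod_{i=1}^{m}(Q^{2i}-1)$. In dimension $2m$ the orders are $2Q^{m(m-1)}(Q^m\mp1)\prod_{i=1}^{m-1}(Q^{2i}-1)$. In either dimension the two terms add up to $\prod_{i=1}^m(1-Q^{-2i})^{-1}$.

\smallskip\noindent
$s=1$: Every $\xi$ is in case (3), with sign $\kappa$. We apply \eqref{eq:classical} with $Q=q^{\deg\xi}$ and $u=t^{k\deg\xi}$. The identity $\prod_\xi(1-v^{\deg\xi})=1-qv$ gives
\[
\prod_\xi e\big(t^{2k\deg\xi};q^{-2\deg\xi}\big)=e(qt^{2k};q^{-2}),\qquad
\prod_\xi\big(1+t^{k\deg\xi}\big)=\frac{1-qt^{2k}}{1-qt^k}.
\]
The second expression occurs only for $\kappa=1$, and its product over $k$ is $\Theta_{1,1}$. This proves the formula for $s=1$.

\smallskip\noindent
$s=-1$: Only $\xi=0$ is in case (3). It contributes
\begin{equation}\label{eq:nilpotent}
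\Theta_{-1,\kappa}(t;q)\prod_{k\ge1}e(t^{2k};q^{-2}).
\end{equation}
The other orbits are the fibres of the \'etale double cover $\mathbb{G}_m\to\mathbb{G}_m$, $y\mapsto y^2$. Let $\zeta$ be a closed point of the target, of degree $d$. Put $\psi(\zeta)=1$ if $\zeta$ splits, which is case (1), and $\psi(\zeta)=-1$ if it is inert, which is case (2). In both cases $Q=q^d$ and $u=t^{2kd}$, so the factor is
\[
e\big(t^{2kd};\psi(\zeta)q^{-d}\big)=\prod_{j\ge0}\big(1-\psi(\zeta)^j v_j^{\,d}\big)^{-1},\qquad v_j=q^{-j}t^{2k}.
\]
Now take the product over $\zeta$. For even $j$ we get the zeta function of $\mathbb{G}_m$, which is $(1-v_j)/(1-qv_j)$. For odd $j$ we get the zeta function of the source of the cover divided by that of the target, which is $1$. So the nonzero points contribute $e(qt^{2k};q^{-2})/e(t^{2k};q^{-2})$ for each $k$. Multiplying by \eqref{eq:nilpotent} gives the formula.
\end{proof}

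\section{DT invariants of $\C^3_{s,\kappa}$}\label{sec:local}

In this section $\M_n=\M_n(\C^3_{s,\kappa})$. For a variety $Y$ over $\M_n$, let $\widetilde Y=Y\times_{\M_n}\Crit(W)$ and put
\[
I_n([Y])=q^{-\alpha_n}\,\frac{P(\widetilde Y,\phi_W)}{P(\GL_n)} .
\]
This extends linearly to $\mathbb{M}(\M_n)$, with $\LL$ acting as $q$. The same formula then holds for a stack $Y$ which is projective over $\M_n$. The exponent $\alpha_n$ is half the dimension of $[U_n/\GL_n]$, and $I_n(\epsilon_n)$ is the weight polynomial realization of the motivic invariant of this critical locus.

\begin{lemma}\label{lem:limit}
The rational function $I_n(\epsilon_n)$ has no pole at $q=1$, and its value there is $\DT_n(\C^3_{s,\kappa})$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:nopole}, it suffices to show that $I_n([Y])$ has the value $\int_Y\nu\,d\chi$ at $q=1$ when $Y$ is a variety. After stratifying $Y$, we may assume that the $\GL_n$-torsor $\widetilde Y\to Y$ has a section. The function $W$ is invariant, so the pullbacks of $\phi_W$ to $\GL_n\times U_n$ by the action and by the projection agree. Hence $I_n([Y])=q^{-\alpha_n}P(Y,\phi_W)$. Its value at $q=1$ is the integral over $Y$ of $1-\chi(MF_W)$, and this function is $\nu$ by Proposition~\ref{prop:crit}.
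\end{proof}

\begin{proposition}\label{prop:flags}
Let $\mathbf{a}=(a_1,\dots,a_k)$ and $m=n-2\sum a_i\ge0$. Then
\[
I_n([\Fl_{n,\mathbf{a}}])=\frac{P(D_m)}{P(\GL_m)}\prod_{i=1}^k\frac{P(C_{a_i})}{P(\GL_{a_i})}.
\]
\end{proposition}

\begin{proof}
Write $\C^n=\bigoplus_{i=-k}^kV_i$, with $\dim V_0=m$ and $\dim V_{\pm i}=a_{k+1-i}$ for $i>0$. Let $\C^*$ act on $V_i$ with weight $i$. Through $\GL_n$, this defines an action on $U_n$ which preserves $W$. Let $\Pi\subset\GL_n$ be the stabilizer of the subspaces $V_{\ge i}$. Let $H=\prod_i\GL(V_i)$ be its Levi factor, and put $\ell=\dim\Pi-\dim H$.

A tuple lies in $U_n^+$ if and only if the $A_j$ preserve each $V_{\ge i}$ and $B(V_i,V_j)=0$ for $i+j>0$. Here the limit of $B$ is automatically nondegenerate, because $\det B$ is invariant. The condition on $B$ says that $V_{\ge i}^\perp=V_{\ge1-i}$ for all $i$. Therefore
\[
\Fl_{n,\mathbf{a}}=\big[(U_n^+\cap\Crit(W))/\Pi\big].
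\]
The bundle $\GL_n\to\GL_n/\Pi$ is Zariski locally trivial, and $\phi_W$ is supported on $\Crit(W)$. So
\begin{equation}\label{eq:step1}
I_n([\Fl_{n,\mathbf{a}}])=q^{-\alpha_n-\ell}\,\frac{P(U_n^+,\phi_W)}{P(H)} .
\end{equation}

At a fixed point, the tangent space of $U_n$ is an equivariant extension of $\mathfrak{gl}_n/\g$ by $\fa\oplus\fa\oplus\g$. Its positive weight part thus has dimension $\ell+2\dim\fa_{>0}$. The trace pairing makes $\fa_{>0}$ dual to $\fa_{<0}$, so this dimension equals $\ell+\alpha_n-\dim\fa_0$. By Theorem~\ref{thm:integral}, the right side of \eqref{eq:step1} is
\begin{equation}\label{eq:step2}
q^{-\dim\fa_0}\,\frac{P(U_n^0,\phi_{W|U_n^0})}{P(H)} .
\end{equation}

Forgetting $A_1$ makes $U_n^0$ a vector bundle with fibre $\fa_0$, and $W$ is linear on the fibres. The trace pairing is nondegenerate on $\fa_0$, so $W$ vanishes on a fibre exactly when $[A_2,A_3]=0$. By Theorem~\ref{thm:dimred}, the expression \eqref{eq:step2} equals $P(D_n^0)/P(H)$, where $D_n^0\subset D_n$ is the fixed locus.

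A point of $D_n^0$ consists of a point of $D_m$ together with, for each $i>0$, a perfect pairing of $V_i$ with $V_{-i}$ and a commuting pair on $V_i$. The pair on $V_{-i}$ is determined by adjunction. Thus
\[
D_n^0\simeq D_m\times\prod_{i=1}^k(\GL_{a_i}\times C_{a_i}),\qquad H\simeq\GL_m\times\prod_{i=1}^k\GL_{a_i}^2,
\]
and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:local}
For the local model of type $(s,\kappa)$ we have
\[
\sum_{n\ge0}I_n(\epsilon_n)\,t^n=\Theta_{s,\kappa}(t;q)\,\exp\left(\sum_{r\ge1}\frac{q^{2r}}{2r(1+q^r)}\cdot\frac{t^{2r}}{1-t^{2r}}\right).
\]
Consequently $\sum_n\DT_n(\C^3_{s,\kappa})\,t^n$ is equal to
\[
Z_{s,\kappa}(t):=\Theta_{s,\kappa}(t;1)\prod_{k\ge1}(1-t^{2k})^{-1/4}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:epsilon} and Proposition~\ref{prop:flags},
\[
\sum_nI_n(\epsilon_n)\,t^n=\mathsf{D}(t)\sum_{k\ge0}\binom{-1/2}{k}\big(\mathsf{C}(t^2)-1\big)^k=\mathsf{D}(t)\,\mathsf{C}(t^2)^{-1/2}.
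\]
Substitute \eqref{eq:FF} and Proposition~\ref{prop:pairs}. By \eqref{eq:euler},
\[
\log\frac{e(qu;q^{-2})}{e(qu;q^{-1})^{1/2}}
=\sum_{r\ge1}\frac{q^ru^r}{r}\left(\frac{1}{1-q^{-2r}}-\frac{1}{2(1-q^{-r})}\right)
=\sum_{r\ge1}\frac{q^{2r}u^r}{2r(1+q^r)} .
\]
Summing over $u=t^{2k}$ gives the first formula. At $q=1$ the last series becomes $-\frac14\log(1-u)$, and Lemma~\ref{lem:limit} gives the second formula.
\end{proof}

\medskip\noindent
{\bf Example.} For $s=\kappa=-1$ the theorem gives $\DT_2=5/4$. We check this from the definition. Here $\epsilon_2=[\M_2]-\frac12[\Fl_{2,(1)}]$, and $\M_2$ is the stack of triples of proportional elements of $\mathfrak{sl}_2$ modulo $\mathrm{SL}_2$.

The zero triple has a $\mathbb{P}^1$ of flags, so it contributes $(1-\frac{q+1}{2})/(q^3-q)$, with limit $-1/4$. The nonzero nilpotent triples have one flag each, and contribute $(q^2+q+1)/2q$, with limit $3/2$. The remaining triples contribute $0$, as we will see in the proof of Proposition~\ref{prop:product}. At a nonzero triple $\M_2$ is smooth of dimension $2$, so $\nu=1$. At the origin $W$ is a multiple of the $3\times3$ determinant, with Milnor fibre $\mathrm{SL}_3$, so $\nu=1$ there too. The total is $3/2-1/4=5/4$.

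\medskip\noindent
{\bf Remark.} The coefficients of $t^3$, $t^5$ and $t^7$ in $Z_{-1,1}$ are $5/4$, $53/32$ and $267/128$. These agree with the values of the matrix integrals for $\mathfrak{so}_3$, $\mathfrak{so}_5$ and $\mathfrak{so}_7$ in \cite{Sta00,Pes02}. The factors $\Theta_{-1,\pm1}$ are the bound state counts of \cite{KS00,HKR99}. Our argument makes no statement about the integrals themselves.

\section{DT invariants of $X$}\label{sec:global}

We return to an arbitrary Calabi--Yau orientifold. For $\gamma\in\Sym^nX$, let $\epsilon_\gamma$ be the restriction of $\epsilon_n$ to $\M_\gamma$. It is regular, so we can define $c(\gamma)=\chi(\epsilon_\gamma,\nu)$. If $p\in X^\sigma$ has type $(s,\kappa)$, then by Lemma~\ref{lem:etale} the series
\[
Z^{\mathrm{pt}}_{s,\kappa}(t)=\sum_{m\ge0}c(m[p])\,t^m
\]
depends only on $(s,\kappa)$. Its constant term is $1$.

For each component $S$ of $X^\sigma$, write $(s_S,\kappa_S)$ for its type and introduce a variable $w_S$ with $w_S^2=1$. Put
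\[
Z_X(t,w)=\sum_{n,\rho}\DT_{n,\rho}(X)\,t^n\prod_Sw_S^{\rho_S}.
\]

\begin{proposition}\label{prop:product}
We have $Z_X(t,w)=\prod_SZ^{\mathrm{pt}}_{s_S,\kappa_S}(w_St)^{\chi(S)}$.
\end{proposition}

\begin{proof}
Write $\epsilon_n$ as a regular combination of varieties over $\M_n$, and push forward along the support map $\M_n\to\Sym^nX$. This shows that $c$ is constructible, and that $\DT_{n,\rho}(X)$ is the Euler integral of $c$ over the $\sigma$-invariant cycles with parities $\rho$. We compute $c$ in two steps.

For an indeterminate $m$, consider the polynomial
\[
\Phi_\gamma(m)=\sum_{k\ge0}\ \sum_{\mathbf{a}=(a_1,\dots,a_k)}\binom{m}{k}\,[\Fl_{n,\mathbf{a}}]\big|_{\M_\gamma}.
\]
Then $\epsilon_\gamma=\Phi_\gamma(-1/2)$. For an integer $m\ge0$, the motive $\Phi_\gamma(m)$ is the class of the stack of sheaves $E\in\M_\gamma$ with a chain $F_1\subseteq\dots\subseteq F_m$ of isotropic subsheaves, where repetitions and zero terms are allowed. The binomial coefficient counts the possible positions of the $k$ jumps.

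First, write an invariant cycle as $\gamma=\sum_O\gamma_O$, with $\gamma_O$ supported on a single $\sigma$-orbit $O$. Orthogonal direct sum identifies $\M_\gamma$ with $\prod_O\M_{\gamma_O}$, and isotropic subsheaves decompose accordingly. Hence $\Phi_\gamma(m)$ is the exterior product of the $\Phi_{\gamma_O}(m)$ for every integer $m\ge0$. Both sides are polynomials, so the same holds at $m=-1/2$. The direct sum morphism is \'etale at sheaves with disjoint supports, so $\nu$ is multiplicative as well. Therefore
\begin{equation}\label{eq:mult}
c(\gamma)=\prod_Oc(\gamma_O).
\end{equation}

Second, suppose that $\gamma\ne0$ is supported on a free orbit $\{p,\sigma p\}$. Every $E\in\M_\gamma$ is canonically $G\oplus G^\vee$, with $G\neq0$ supported at $p$. A subsheaf of $E$ has the form $F'\oplus F''$, and it is isotropic if and only if $F'$ lies in the annihilator $(F'')^\perp\subset G$. So an isotropic chain of length $m$ in $E$ is the same as a chain
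\[
F'_1\subseteq\dots\subseteq F'_m\subseteq(F''_m)^\perp\subseteq\dots\subseteq(F''_1)^\perp
\]
of $2m$ subsheaves of $G$. Such a chain has $2m+1$ successive quotients, of which some number $r\ge1$ are nonzero. Let $\mathfrak{G}_r$ be the stack of sheaves $G$ as above with a filtration having $r$ quotients, all nonzero. Then
\[
\Phi_\gamma(m)=\sum_{r\ge1}\binom{2m+1}{r}[\mathfrak{G}_r].
\]
This polynomial vanishes at $m=-1/2$. Thus $\epsilon_\gamma=0$ and $c(\gamma)=0$.

By \eqref{eq:mult}, only cycles $\gamma=\sum m_p[p]$ supported on $X^\sigma$ contribute, and for these $c(\gamma)=\prod_pc(m_p[p])$. Consider the cycles on one component $S$ which have $k_j$ points of multiplicity $j$ for each $j\ge1$, and put $k=\sum k_j$. They form a variety of Euler characteristic
\[
\frac{\chi(S)(\chi(S)-1)\cdots(\chi(S)-k+1)}{\prod_jk_j!}.
\]
By the multinomial theorem, the cycles on $S$ contribute $Z^{\mathrm{pt}}_{s_S,\kappa_S}(w_St)^{\chi(S)}$. Taking the product over $S$ finishes the proof.
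\end{proof}

\begin{theorem}\label{thm:main}
For every Calabi--Yau orientifold $X$,
\[
Z_X(t,w)=\prod_{k\ge1}(1-t^{2k})^{-\chi(X^\sigma)/4}\ \prod_{S}\Theta_{s_S,\kappa_S}(w_St;1)^{\chi(S)},
\]
where $S$ runs over the components of $X^\sigma$ and $\Theta_{s,\kappa}$ is given by \eqref{eq:theta}. In particular $\sum_n\DT_n(X)\,t^n$ is the product \eqref{eq:intro}.
\end{theorem}

\begin{proof}
The fixed locus of $\C^3_{s,\kappa}$ is a plane or a point, so it has Euler characteristic $1$. Proposition~\ref{prop:product} and Theorem~\ref{thm:local} then give $Z^{\mathrm{pt}}_{s,\kappa}=Z_{s,\kappa}$. The first assertion follows by applying Proposition~\ref{prop:product} to $X$. For the second, set $w_S=1$ and use Euler's identity $\prod_{k\ \mathrm{odd}}(1-t^k)^{-1}=\prod_{k\ge1}(1+t^k)$.
\end{proof}

Let $a_\pm$ be the total Euler characteristic of the fixed surfaces with $\kappa=\pm1$, and let $b_\pm$ be the number of isolated fixed points with $\kappa=\pm1$. Put $t=e^{\pi i\tau}$, and let $\eta(\tau)=t^{1/12}\prod_{k\ge1}(1-t^{2k})$ be the Dedekind eta function.

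\begin{corollary}\label{cor:eta}
The invariants $\DT_{n,\rho}(X)$ are locally constant in smooth projective families of Calabi--Yau orientifolds. With
\[
h=\frac{a_+-a_-}{48}+\frac{b_--b_+}{16},
\]
we have
\[
t^{h}\sum_{n\ge0}\DT_n(X)\,t^n=
\eta(\tau)^{-\chi(X^\sigma)/4}
\left(\frac{\eta(\tau)}{\eta(\tau/2)}\right)^{a_+}
\left(\frac{\eta(\tau)^2}{\eta(\tau/2)\,\eta(2\tau)}\right)^{b_+}
\left(\frac{\eta(2\tau)}{\eta(\tau)}\right)^{b_-},
\]
an eta quotient of weight $-\chi(X^\sigma)/8$.
\end{corollary}

\begin{proof}
In such a family the fixed locus is smooth and proper over the base. So the types and Euler characteristics of its components are locally constant, and the first assertion follows from Theorem~\ref{thm:main}.

The three quotients in parentheses are
\[
t^{1/24}\prod_{k\ge1}(1+t^k),\qquad t^{-1/24}\prod_{k\ge1}(1+t^{2k-1}),\qquad t^{1/12}\prod_{k\ge1}(1+t^{2k}).
\]
Since $\chi(X^\sigma)=a_++a_-+b_++b_-$, the formula is a restatement of \eqref{eq:intro}.
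\end{proof}

\medskip\noindent
{\bf Example.} Let $X\subset\mathbb{P}^4$ be a smooth quintic whose equation is even in $x_0$. Let $\sigma$ change the sign of $x_0$, and let $L=\mathcal{O}_X$ with its natural involution. The fixed locus is a quintic surface, of Euler characteristic $55$, together with the point $(1:0:0:0:0)$. Both are orthogonal, so
\[
\sum_n\DT_n(X)\,t^n=\prod_{k\ge1}\frac{(1+t^k)^{55}(1+t^{2k-1})}{(1-t^{2k})^{14}}=1+56\,t+1609\,t^2+\cdots.
\]

\end{document}
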